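\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}

\begin{document}

\title{Sorting many quDits with the minimal number of beam splitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-input-port quantum sorter sends a $D$-level particle in the state $\ket{s}$ to the output port $s$, whichever input port it enters. Ghiu constructed such a device from two Fourier gates. We determine, up to a term linear in $D$, how many beam splitters the task itself requires when gates on a single path are free. With $m\le D$ input ports, an internal ancilla of dimension $r$ and error probability $\varepsilon$, the minimum is $(1-\varepsilon)(m/r)\log_2 m+O(D)$. In particular, Ghiu's sorter can be realized exactly in every dimension with at most $D\log_2D+4D$ beam splitters and no Fourier gate on $D$ paths. No exact ancilla-free sorter with $D$ input ports uses fewer than $D\log_2D$, which is the exact minimum when $D$ is a power of two. An ancilla dimension of order $\log D$ is necessary and sufficient for a sorter of linear size. Our exact circuits also leave the largest possible fraction of the input states unchanged.
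\end{abstract}

\section{Introduction}

Many protocols with high-dimensional quantum systems need to convert an internal state of a particle, such as its orbital angular momentum (OAM), into a choice of path. A quantum sorter performs this conversion. Interferometric sorters are lossless in principle, but the paths which meet at a beam splitter must be aligned and kept stable. The number of beam splitters is therefore a standard measure of their cost \cite{Dhand,Wang,Kysela}.

For one input port, Leach {\it et al.} proposed a tree of $D-1$ Mach-Zehnder interferometers \cite{Leach}. Sorters based on two Fourier gates were given by Ionicioiu \cite{Ionicioiu} and by Wang {\it et al.} \cite{Wang}. Ghiu \cite{Ghiu} considered particles arriving at all $D$ input ports. She showed that they cannot all be sorted with their states unchanged, and she constructed a sorter which routes them correctly while shifting their states. Later, Kysela, Gao and Daki\'c built an OAM-path swap, which is also a multi-input-port sorter, from conventional optical elements \cite{Kysela}. It uses $\frac32D\log_2D-D+1$ beam splitters and requires $D$ to be a power of two. The general decomposition of Dhand and Goyal \cite{Dhand} works for every $D$ and uses $D(D-1)$. We know of no superlinear lower bound that applies to arbitrary sorter circuits.

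Here we prove lower bounds for all circuits in the model of Ref.~\cite{Dhand}, and we give circuits that match them up to $O(D)$. The result covers every dimension, up to $D$ input ports, every ancilla dimension and every error probability.

Our arguments build on several earlier ideas. Entropy was used as a measure of progress by Floyd for matrix transposition \cite{Floyd} and by Ailon for the Fourier transform \cite{Ailon}. A direct use of their method gives only half of our bound. We gain the factor of two from an inequality for a beam splitter of arbitrary reflectivity, which in the balanced case follows from Hall's information exclusion principle \cite{Hall}. For powers of two, our switching network is the classical butterfly \cite{Lawrie}. Janzer, Johnson and Leader \cite{JJL} studied shuffles by independent random transpositions. We adapt their invariant ``support plus rank'', and our recursion for general $D$ has the same form as theirs, although our network must realize prescribed permutations.

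Section 2 defines the cost of a sorter, and Sect.~3 examines the cost of the Fourier construction. Section 4 describes our elementary building block. The lower bounds are proved in Sect.~5. Section 6 contains the circuit and the main theorem, and Sect.~7 gives our conclusions. An entropy inequality is proved in Appendix A.

\section{Definition of the cost of a quantum sorter of quDits}

Throughout, $D\ge2$, $1\le m\le D$ and $r\ge1$ are integers. Logarithms are to base 2, $h$ is the binary entropy, and $\oplus$, $\ominus$ denote addition and subtraction modulo $D$.

A particle carries a $D$-level system and an $r$-level ancilla. The ancilla is a further internal degree of freedom, initially in the state $\ket0$. We write basis states as $\ket{\mbox{system}}\ket{\mbox{ancilla}}\ket{\mbox{path}}$, and we omit the ancilla when $r=1$.

\medskip
{\bf Definition 1.} A {\bf circuit} acts on any finite number of paths and is a finite sequence of elements of two kinds:

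(i) a {\bf beam splitter}, which is an arbitrary $2\times2$ unitary on two paths and acts trivially on the system and the ancilla;

(ii) a {\bf local gate}, which is an arbitrary unitary on the system and the ancilla, applied in one path.

\noindent Among the paths, $m$ are labeled as input ports $0,\dots,m-1$. The others start empty. Independently, $D$ paths are labeled as output ports $0,\dots,D-1$.

\medskip
{\bf Definition 2.} A circuit is a {\bf sorter with error} $\varepsilon\in[0,1)$ if, for all $s$ and $k$, the input $\ket s\ket0\ket k$ leaves through the output port $s$ with probability at least $1-\varepsilon$. The sorter is {\bf exact} if $\varepsilon=0$. We denote by $N_\varepsilon(m,D,r)$ the smallest number of beam splitters in a sorter with error $\varepsilon$.

\medskip
An exact sorter maps the creation operator of each input mode $(s,k)$ to the creation operator of a mode in the output port $s$. If $n_s$ particles arrive in the state $\ket s$, distributed over the input ports in any way, then $n_s$ particles are counted in the port $s$. Hence Definition 2 includes the simultaneous sorting of many particles.

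\section{Motivation}

The single-input-port sorter of Ref.~\cite{Ionicioiu} is the controlled shift $C(X_D)\ket s\ket k=\ket s\ket{k\oplus s}$. It is realized by a Fourier gate on $D$ paths, a layer of phase gates, and an inverse Fourier gate. The theorem of Ref.~\cite{Ghiu} states that placing the shift $\ket s\to\ket{s\ominus k}$ in each input port $k$ turns this device into
\begin{equation}
U_{MQS}\ket s\ket k=\ket{s\ominus k}\ket s .\label{mqs}
\end{equation}

When $D$ is a power of two, the two Fourier gates can be built from $D\log D$ beam splitters \cite{Barak}. When $D$ is prime, the fast factorization is unavailable, and the generic decomposition \cite{Reck} uses $D(D-1)$. Embedding the system in the next power of two enlarges the internal space and can double the count $D\log D$.

Ailon's bound \cite{Ailon} shows that a Fourier gate acting on the paths alone needs $\frac12D\log D$ beam splitters. This does not bound the cost of sorting, because a sorter need not contain such a gate. Indeed, we will see that a small ancilla lowers the cost to $O(D)$.

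\section{The two-input-port switch}

Let $T$ be any set of internal basis states. Take two paths and apply the balanced beam splitter $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. In the second path, apply the diagonal local gate which multiplies the states in $T$ by $-1$. Then apply $H$ again. Since
\begin{equation}
H\begin{pmatrix}1&0\\0&1\end{pmatrix}H=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
H\begin{pmatrix}1&0\\0&-1\end{pmatrix}H=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
the two paths are exchanged for the states in $T$ and left in place for all other states. No phase is added.

We call this Mach-Zehnder interferometer a {\bf switch}. It costs two beam splitters. The parity sorter of Ref.~\cite{Leach} and the polarizing beam splitter are instances of it. A passive network of switches can be given a different setting for each internal basis state, simply by choosing the sets $T$.

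\section{Limits for the different classes of quantum sorters}

We prove three limits: an entropy bound, a linear bound, and a bound on the preservation of the states. At any stage of a circuit, let $\psi_{sk}$ be the state that has evolved from $\ket s\ket0\ket k$. Let $\psi_{sk}^{j}$ be its unnormalized component in the path $j$. The $mD$ vectors $\psi_{sk}$ are orthonormal at every stage.

\medskip
{\bf Proposition 1.} {\it Choose $s$ and $k$ uniformly at random. Let $w^{(i)}$ be the probability that the particle is in one of the two paths entering the $i$th beam splitter. If the probability of not leaving through the port $s$, averaged over $s$ and $k$, is at most $\varepsilon$, then}
\begin{equation}
\sum_i w^{(i)}\ge(1-\varepsilon)\log(mD)-2h(\varepsilon).\label{weight}
\end{equation}
{\it Consequently,}
\begin{equation}
N_\varepsilon(m,D,r)\ge\frac{m}{2r}\Big[(1-\varepsilon)\log(mD)-2h(\varepsilon)\Big].\label{lower}
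\end{equation}

{\bf Proof.} At each stage, define random variables $S,K,J$ by the distribution $P(s,k,j)=\|\psi_{sk}^j\|^2/(mD)$. Our measure of progress is
\begin{equation}
\Phi=H(K|J)-H(S|J)=H(J|K)-H(J|S)+\log(m/D).
\end{equation}
Local gates do not change $P$, so they do not change $\Phi$.

{\it The effect of one beam splitter.} For its two paths $j,j'$, form the positive $2\times2$ matrix $\rho_{sk}$ with entries $\langle\psi_{sk}^{j'}|\psi_{sk}^{j}\rangle/(mD)$. Write
\[
\rho_{sk}=\tfrac12\,w_{sk}\,(I+b_{sk}\cdot\vec\sigma),\qquad |b_{sk}|\le1,
\]
where $\vec\sigma$ is the vector of Pauli matrices. Define $w_k,b_k$ in the same way from $\sum_s\rho_{sk}$, and $w_s,b_s$ from $\sum_k\rho_{sk}$. The probability of meeting this beam splitter is $w=\sum_{s,k}w_{sk}$.

The beam splitter conjugates all these matrices by the same unitary. Hence there are unit vectors $z,z'$, independent of $s$ and $k$, such that the probability $P(s,k,j)$ for the first path changes from $w_{sk}(1+z\cdot b_{sk})/2$ to $w_{sk}(1+z'\cdot b_{sk})/2$. The totals $w_{sk}$ and the probabilities of all other paths are unchanged. The grouping property of entropy gives
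\begin{equation}
\Delta\Phi=\sum_kw_k\,g(b_k)-\sum_sw_s\,g(b_s),
\end{equation}
where
\begin{equation}
g(b)=h\Big(\frac{1+z'\cdot b}{2}\Big)-h\Big(\frac{1+z\cdot b}{2}\Big).\label{gdef}
\end{equation}

Lemma A of the Appendix provides convex functions $G_+,G_-$ on the unit ball such that $g\le G_+$, $-g\le G_-$ and $G_++G_-\le1$. The vectors $b_k$ and $b_s$ are averages of the $b_{sk}$ with weights $w_{sk}$. By Jensen's inequality,
\begin{equation}
\Delta\Phi\le\sum_{s,k}w_{sk}\big[G_+(b_{sk})+G_-(b_{sk})\big]\le w.\label{step}
\end{equation}

{\it The total change.} Initially $J$ is the input port $K$, so $\Phi=-\log D$. At the end, let $C$ be the event that $J$ is the output port $S$, and let $P(C)=1-\delta$, where $\delta\le\varepsilon$. Fano's inequality gives
\[
H(S|J)\le h(\delta)+\delta\log D.
\]
Conditioned on $C$, each pair $(s,k)$ has probability at most $1/[(1-\delta)mD]$. Therefore
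\[
H(K|J,C)=H(K,S|C)-H(S|C)\ge\log[(1-\delta)m].
\]
Conditioning on whether $C$ occurs cannot increase the entropy, so
\[
H(K|J)\ge(1-\delta)\log[(1-\delta)m]\ge(1-\delta)\log m-h(\delta).
\]
Thus $\Phi$ increases in total by at least $F(\delta)=(1-\delta)\log(mD)-2h(\delta)$. The function $F$ is convex and $F(1)=0$, so $F(\varepsilon)\le\max\{F(\delta),0\}$. Together with Eq.~(\ref{step}), this proves Eq.~(\ref{weight}).

{\it The count.} Let $\Pi$ project on the two paths of a beam splitter. It has rank $2rD$. Since the $\psi_{sk}$ are orthonormal,
\[
w=\frac1{mD}\sum_{s,k}\|\Pi\psi_{sk}\|^2\le\frac{2rD}{mD}=\frac{2r}m .
\]
Equation (\ref{lower}) follows. $\Box$

\medskip
The left side of Eq.~(\ref{weight}) is the mean number of beam splitters met by a particle. A layer of beam splitters on disjoint pairs of paths contributes at most 1 to it. Hence an exact sorter with $D$ input ports has at least $2\log D$ layers, whatever its ancilla.

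The bound (\ref{lower}) tends to zero as $r$ grows. The next bounds do not depend on $r$.

\medskip
{\bf Proposition 2.} {\it For every $r$ and every $\varepsilon<1$, one has $N_\varepsilon(m,D,r)\ge D-1$. Moreover,}
\begin{equation}
N_0(m,D,r)\ge\max\big\{2D-2,\;2D+m-\sqrt{8m}-1\big\}.
\end{equation}

{\bf Proof.} Consider the graph whose vertices are the paths and whose edges are the beam splitters applied so far. At the end, the input port 0 is connected to all $D$ output ports. This requires $D-1$ edges.

Now take an exact sorter and fix an input port $k$. Associate with each path $j$ the vector $q_j=(\|\psi_{sk}^j\|^2)_{s}\in\mathbb R^D$. Let $n_1$ be the number of nonzero vectors $q_j$, and let $n_2$ be the dimension of their span. Local gates change neither number. For a beam splitter on $j,j'$ there are three cases.

If $q_j=q_{j'}=0$, nothing changes. If exactly one of them is nonzero, both new vectors are multiples of it. Then $n_2$ is unchanged and $n_1$ grows by at most one. If both are nonzero, $n_1$ cannot grow, and $n_2$ grows by at most one because $q_j+q_{j'}$ is conserved.

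So each beam splitter increases $n_1+n_2$ by at most one. At the end, $n_1=n_2=D$. If at some stage the states entering at $k$ occupy at most $\mu$ paths in total, then $n_1+n_2\le2\mu$, and at least $2(D-\mu)$ beam splitters must follow. At the start $\mu=1$, which gives the bound $2D-2$.

The remaining bound is weaker than $2D-2$ for $m=1$. Let $m\ge2$ and $\ell=\lceil\sqrt{2m}\,\rceil$, so that $2\le\ell\le m$. The number of components of the graph that contain an input port starts at $m$ and ends at 1. It falls by at most one at each step. Stop when it equals $\ell$, after $t\ge m-\ell$ beam splitters. These $\ell$ components have at most $t+\ell$ vertices in total, so one of them has at most $1+t/\ell$. Applying the previous paragraph to an input port in that component gives
\[
N_0\ge t+2\Big(D-1-\frac t\ell\Big)\ge2D+m-\ell-\frac{2m}\ell\ge2D+m-\sqrt{8m}-1.\quad\Box
\]

Finally, we give a quantitative form of the impossibility result of Ref.~\cite{Ghiu}. Say that a particle is {\bf sorted intact} if it leaves through the port $s$ with its system still in the state $\ket s$.

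\medskip
{\bf Proposition 3.} {\it In any circuit and for each $s$, the probability of being sorted intact, averaged over the input ports, is at most $\min\{1,r/m\}$.}

\medskip
{\bf Proof.} The projector $\Pi_s=\ket s\bra s\otimes I\otimes\ket s\bra s$ has rank $r$. By orthonormality, $\sum_k\|\Pi_s\psi_{sk}\|^2\le r$. $\Box$

\medskip
A perfect sorter, which sorts every particle intact, therefore needs $r\ge m$. Table \ref{tab} compares our lower bounds with the circuits of the next section.

\begin{table}[h]
\caption{Bounds on the minimal number of beam splitters. The last four rows have $m=D$. The sorters are exact except in the fourth row.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Quantum sorter & Necessary & Sufficient\\
\hline\hline
One input port, any $r$ & $2D-2$ & $2D-2$\\
\hline
$r=1$, $D$ a power of two & $D\log D$ & $D\log D$\\
\hline
$r=1$, any $D$ & $D\log D$ & $D\log D+4D$\\
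\hline
Any $r$, error $\varepsilon$ & $\frac{1-\varepsilon}{r}D\log D-D$ & $\frac{1-\varepsilon}{r}D\log D+8D$\\
\hline
Perfect, $r\ge D$ & $3D-\sqrt{8D}-1$ & $4D-4$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{The optimal circuit of the multi-input-port quantum sorter}

We first solve a routing problem for classical signals.

\medskip
{\bf Definition 3.} An {\bf $n$-rotator} is a network of switches on $n$ lines, with inputs and outputs labeled by the residues modulo $n$, that has the following property. For every residue $v$, some setting of the switches connects each input $k$ to the output $k+v$. We denote the smallest number of switches in an $n$-rotator by $R(n)$. In particular, $R(1)=0$.

\medskip
{\bf Lemma.} {\it The following statements hold for positive integers $n,A,B,L$.}

(a) $R(2n)\le2R(n)+n$.

(b) $R(A+B)\le R(A)+R(B)+A+B-1$.

(c) {\it $R(n)\le\frac12n\log n+2n$. If $n$ is a power of two, then $R(n)\le\frac12n\log n$.}

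(d) {\it For $L<n$, there is a network on $n$ lines with at most $R(L)+n-1$ switches, with $L$ selected inputs, and with residues $\sigma_0=0,\sigma_1,\dots,\sigma_{L-1}$, such that the following holds. For every $v$, some setting connects the $p$th selected input to the output $\sigma_p+v$ for all $p$.}

\medskip
{\bf Proof.} (a) The destinations of the inputs $2i$ and $2i+1$ have opposite parity. A switch on this pair sends the signal with an even destination to the input $i$ of one $n$-rotator. It sends the other signal to the input $i$ of a second $n$-rotator. These two rotators feed the even and the odd outputs, respectively, and each has to perform a cyclic shift.

(b) Put $n=A+B$ and define
\[
\chi(j)=\lfloor(j+1)A/n\rfloor-\lfloor jA/n\rfloor\in\{0,1\}.
\]
This function has period $n$, and $\chi(0)=0$. Exactly $A$ residues have $\chi=1$, and we call them marked. Fix $v$. Call the signal entering at $k$ marked if its destination $k+v$ is marked.

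Let $\alpha_j=\chi(0)+\dots+\chi(j)=\lfloor(j+1)A/n\rfloor$. The number of marked signals among $0,\dots,j$ is
\begin{equation}
\lfloor(v+j+1)A/n\rfloor-\lfloor vA/n\rfloor\in\{\alpha_j,\alpha_j+1\}.\label{balance}
\end{equation}

Place one switch between the lines $0$ and $j$, for $j=1,\dots,n-1$ in this order. We claim that the switches can be set so that each line $j\ge1$ receives a marked signal exactly when $\chi(j)=1$.

Suppose this has been done for the lines $1,\dots,j-1$. They hold $\alpha_{j-1}$ marked signals. The other two of the signals $0,\dots,j$ are on the lines $0$ and $j$. By Eq.~(\ref{balance}), the number of marked signals among these two is $\chi(j)$ or $\chi(j)+1$. If $\chi(j)=1$, at least one of them is marked. If $\chi(j)=0$, at least one is unmarked. We put a signal of the required type on the line $j$. If both signals qualify, we choose the one with the smaller input label. This proves the claim.

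The last rule ensures that the signals of each type are deposited in the order of their input labels. At the end, all $A$ marked signals have been deposited, and the line $0$ holds the last unmarked signal.

Connect the lines with $\chi(j)=1$, in increasing order, to an $A$-rotator. Connect the other lines $j\ge1$ in increasing order, followed by the line $0$, to a $B$-rotator. Identify the outputs of these rotators with the marked and the unmarked residues, respectively, in increasing order. This wiring does not depend on $v$.

As $k$ increases from $0$ to $n-1$, the destination $k+v$ goes once around the cycle. The destinations of the marked signals therefore run through the marked residues in cyclic order, and the same holds for the unmarked ones. One cyclic shift in each rotator completes the routing.

(c) Induction with (a) gives $R(2^a)\le a2^{a-1}$. Write $n=\sum_i2^{a_i}$ with $a_1<a_2<\cdots$, and add these powers one at a time using (b). Adding $2^{a_i}$ costs fewer than $2^{a_i+1}$ extra switches. Hence
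\[
R(n)\le\sum_i\big(a_i2^{a_i-1}+2^{a_i+1}\big)\le\tfrac12n\log n+2n.
\]

(d) Take the network of (b) with $A=L$, and delete the $B$-rotator. Let $\sigma_0,\dots,\sigma_{L-1}$ be the marked residues. The setting for the shift $-v$ still connects the input $\sigma_p+v$ to the output $\sigma_p$ for every $p$. Run this network backwards. A cyclic relabeling of its $n$ new outputs makes $\sigma_0=0$. $\Box$

\medskip
For $L=n$, the conclusion of (d) holds for an $n$-rotator with $\sigma_p=p$. We can now state the main result.

\medskip
{\bf Theorem.} {\it For all $D\ge2$, $1\le m\le D$, $r\ge1$ and $0\le\varepsilon<1$,}
\begin{equation}
-m\;\le\;N_\varepsilon(m,D,r)-(1-\varepsilon)\,\frac mr\,\log m\;\le\;6m+2D.\label{main}
\end{equation}
{\it For exact sorters, the following sharper statements hold.}

(i) {\it $D\log D\le N_0(D,D,1)\le D\log D+4D$, with equality on the left when $D$ is a power of two. The upper bounds are met by circuits that implement exactly the operator $U_{MQS}$ of Eq.~(\ref{mqs}).}

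(ii) {\it $N_0(1,D,r)=2D-2$.}

(iii) {\it If $r\ge D$, then $3D-\sqrt{8D}-1\le N_0(D,D,r)\le4D-4$, and the upper bound is met by a perfect sorter.}

\noindent{\it For $\varepsilon=0$, the circuits giving all these upper bounds attain the limit $\min\{1,r/m\}$ of Proposition 3.}

\medskip
{\bf Proof.} The lower bounds in Eq.~(\ref{main}) and in (i) follow from Eq.~(\ref{lower}), since $D\ge m$ and $h\le1$. Those in (ii) and (iii) follow from Proposition 2. It remains to construct the circuits.

{\it Exact sorters.} Put $L=\lceil m/r\rceil$ and write each input port as $k=pr+a$, with $0\le p<L$ and $0\le a<r$. Take the network and the residues $\sigma_p$ of part (d) of the Lemma with $n=D$. If $L=D$, take a $D$-rotator instead. The circuit has three stages.

1. In the input port $k=pr+a$, apply the local shift $\ket s\ket0\to\ket{s\ominus\sigma_p}\ket a$.

2. For every input port $pr+a$ with $a\ge1$, place a switch between its path and the path of the port $pr$. This switch exchanges the paths only for the ancilla value $a$. After these $m-L$ switches, every particle from the $p$th group of ports is in the path of the port $pr$.

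3. Connect these $L$ paths to the selected inputs of the network. For the internal states $\ket v\ket a$, give the switches the setting that belongs to $v$, as explained in Sect.~4.

A particle from the $p$th group has $v=s\ominus\sigma_p$. It therefore leaves through the port $\sigma_p\oplus v=s$. Switches add no phases, so the circuit performs
\begin{equation}
\ket s\ket0\ket{pr+a}\longrightarrow\ket{s\ominus\sigma_p}\ket a\ket s .\label{action}
\end{equation}
By the Lemma, its number of beam splitters is at most
\begin{equation}
2(m-L)+2R(L)+2(D-1)\le L\log L+2L+2m+2D-2.\label{count}
\end{equation}

For $m=D$ and $r=1$, we have $\sigma_p=p$ and the second stage is empty. Then Eq.~(\ref{action}) is Eq.~(\ref{mqs}), and the circuit has $2R(D)$ beam splitters. Part (c) of the Lemma gives (i). For $r\ge m$, we have $L=1$, and the left side of Eq.~(\ref{count}) equals $2m+2D-4$. This gives the upper bounds in (ii) and (iii). Since $\sigma_0=0$, the particles from the first $\min\{r,m\}$ ports are sorted intact. This attains the limit of Proposition 3, and the sorter is perfect when $r\ge m$.

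{\it Sorters with error.} Put $m'=\lceil(1-\varepsilon)m\rceil$. Let $Q$ be the $m\times m$ projector on $m'$ of the input paths. There is a product $O$ of at most $m-1$ plane rotations such that every diagonal entry of $O^TQO$ equals $m'/m$.

We recall the standard argument \cite{Bendel}. While the diagonal is not constant, it has one entry above $m'/m$ and one below. Rotating in their plane from the angle $0$ to $\pi/2$ exchanges these entries continuously and leaves the other diagonal entries fixed. Stop when the first one equals $m'/m$. Each such rotation corrects one more entry, and the trace fixes the last one.

Apply $O$ to the input paths, using at most $m-1$ beam splitters. Feed the $m'$ chosen paths into the exact sorter with $m'$ input ports, and discard the other paths. Every input reaches the chosen paths with probability $m'/m\ge1-\varepsilon$ and with its internal state unchanged. By linearity, this component leaves through the correct port.

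The exact sorter now has $L=\lceil(1-\varepsilon)m/r\rceil\le m$, so
\[
L\log L\le(1-\varepsilon)\frac mr\log m+m .
\]
Adding $m-1$ to Eq.~(\ref{count}), with $m'$ in place of $m$, gives the upper bound in Eq.~(\ref{main}). For $\varepsilon=0$, no rotation is needed. $\Box$

\medskip
For fixed $\varepsilon<1$, the Theorem and Proposition 2 give
\begin{equation}
N_\varepsilon(D,D,r)=\Theta\Big(D+\frac Dr\log D\Big),
\end{equation}
uniformly in $r$. A sorter of linear size thus exists exactly when $r=\Omega(\log D)$. In our approximate sorters, an error always means that the particle is lost, and never that a wrong detector clicks.

The circuit in (i) uses the same input shifts as Ref.~\cite{Ghiu}. All its other local gates are diagonal with entries $\pm1$. Without the input shifts, it implements $C(X_D)$. With the additional permutation $\ket v\to\ket{s\ominus v}$ in each output port $s$, it implements the swap $\ket s\ket k\to\ket k\ket s$. The swap is itself an exact sorter, so the bounds in (i) also hold for it. When $D$ is a power of two, the circuit has $2\log D$ layers of beam splitters, so its depth is optimal as well.

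As an example, take the prime $D=257$. The Lemma gives $R(257)\le1024+256$, so the sorter needs at most 2560 beam splitters. No ancilla-free exact sorter has fewer than 2058. The generic decomposition of the two Fourier gates uses 65792.

One may prefer to count an arbitrary state-dependent unitary on two paths, such as a polarizing beam splitter, as a single element. Such an element conserves all the $w_{sk}$, so it changes each of $H(J|K)$ and $H(J|S)$ by at most $w$. Equation (\ref{step}) becomes $\Delta\Phi\le2w$, while each switch now counts once. The minimal number of these elements is therefore $(1-\varepsilon)\frac m{2r}\log m+O(D)$.

\section{Conclusions}

We have shown that sorting $D$ states from $m$ input ports requires $(1-\varepsilon)(m/r)\log m+O(D)$ beam splitters. The multi-input-port sorter of Ref.~\cite{Ghiu} can be built within $4D$ beam splitters of the optimum in every dimension, and exactly at the optimum for powers of two. An internal ancilla of dimension $r$ divides the leading term by $r$. It also allows the fraction $\min\{1,r/m\}$ of the states to be preserved, which is the largest possible.

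These results concern lossless passive circuits, and local gates are not counted. The lower bounds remain valid when fewer local gates are available. The upper bounds need state-dependent signs which, for OAM, are in general not produced by a single Dove prism. Our counts are therefore not claimed for the restricted set of elements used in Ref.~\cite{Kysela}.

Two questions remain open. We have optimized the depth only in case (i) with $D$ a power of two. We have also not determined the linear term in general: for the perfect sorter, its coefficient lies between 3 and 4.

\appendix
\section{An inequality for the binary entropy}

{\bf Lemma A.} {\it Let $z,z'\in\mathbb R^3$ be unit vectors, and let $g$ be given by Eq.~(\ref{gdef}). There are convex functions $G_+,G_-$ on the unit ball such that $g\le G_+$, $-g\le G_-$ and $G_++G_-\le1$.}

\medskip
{\bf Proof.} For $|y|\le1$, put
\[
f(y)=1-h\Big(\frac{1+y}2\Big)=\frac1{\ln2}\sum_{n\ge1}\frac{y^{2n}}{2n(2n-1)} ,
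\]
so that $g(b)=f(z\cdot b)-f(z'\cdot b)$. The function $f$ is even and convex, and it increases on $[0,1]$. The coefficients of the series are positive and sum to $f(1)=1$. Since $\ln2<0.7$, the first coefficient exceeds $5/7$. Hence
\begin{equation}
\tfrac57\,y^2\le f(y)\le y^2.\label{quad}
\end{equation}

As $f$ is even, we may replace $z'$ by $-z'$ and assume $z\cdot z'\ge0$. We can then choose orthonormal vectors $e_1,e_2$ and numbers $c\ge t\ge0$, with $c^2+t^2=1$, such that
\[
z=c\,e_1+t\,e_2,\qquad z'=t\,e_1+c\,e_2 .
\]
Write $\xi=e_1\cdot b$ and $\eta=e_2\cdot b$.

Suppose first that $3t^2\le2c^2$. By Eq.~(\ref{quad}),
\begin{align*}
7\big[\xi^2-g(b)\big]&\ge7\xi^2-7(c\xi+t\eta)^2+5(t\xi+c\eta)^2\\
&=\tfrac13(6t\xi-c\eta)^2+\tfrac73(2c^2-3t^2)\,\eta^2\;\ge\;0 .
\end{align*}
So $g(b)\le\xi^2$. Exchanging $e_1$ and $e_2$ exchanges $z$ and $z'$, which gives $-g(b)\le\eta^2$. Take $G_+=\xi^2$ and $G_-=\eta^2$. Both are convex, and their sum is at most $|b|^2\le1$.

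Suppose now that $3t^2>2c^2$. Then $t^2>2/5$ and $c^2<3/5$, so
\[
|z-z'|=\sqrt2\,(c-t)<\frac{\sqrt6-2}{\sqrt5}<0.21 .
\]
The numbers $|z\cdot b|$ and $|z'\cdot b|$ thus differ by less than $0.21$. Since $f$ is convex and increasing on $[0,1]$,
\[
|g(b)|\le f(1)-f(0.79)=h(0.105)<0.49 .
\]
In this case, take $G_+=G_-=1/2$. $\Box$

\end{document}
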